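\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[A Short Proof of the Renormalized Area Formula]{A Short Proof of the Gauss-Bonnet Formula for Renormalized Area in 5D Poincar\'e-Einstein Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Tyrrell's Gauss-Bonnet formula for the renormalized area of a minimal hypersurface in a 5-dimensional Poincar\'e-Einstein space, including the convergence of each term. The proof rests on a pointwise identity for Chern's boundary integrand, which comes from expanding one $3\times 3$ matrix to first order. No curvature integral has to be renormalized. The characterization of the hypersurfaces with $L^2$ second fundamental form follows from the same computation.
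\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

The volume of a Poincar\'e-Einstein space is infinite, and so is the area of a minimal submanifold that reaches its boundary. In even dimensions, discarding the divergent terms leaves an invariant, the renormalized volume \cite{Graham} or the renormalized area \cite{GW}. Anderson \cite{Anderson} used the Chern-Gauss-Bonnet theorem to express the renormalized volume in dimension four through the Euler characteristic and a convergent curvature integral. Alexakis and Mazzeo \cite{AM} did the same for the renormalized area of a minimal surface. Our subject is the next case, which is due to Tyrrell \cite{Tyrrell}. The terminology is recalled in \cref{Prelim}.

\begin{theorem}[\textbf{Tyrrell's Gauss-Bonnet Formula}]\label{main}
The renormalized area of a Graham-Witten minimal hypersurface $(Y^4,h_+)$ in a Poincar\'e-Einstein space $(X^5,g_+)$ satisfies
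\begin{align}\label{formula}
6A(Y)=8\pi^2\chi(Y)&-\int_Y\frac{|W|^2}{4}\,dA+\int_Y\frac{|E|^2}{2}\,dA\\\nonumber
&-\int_Y\frac{|\mathring B|^4}{24}\,dA-\int_Y\Big(\frac{\Delta|\mathring B|^2}{2}+|\mathring B|^2\Big)dA,
\end{align}
and all four integrals converge absolutely. Here $W$, $E$, $\Delta$ and $dA$ are the Weyl tensor, trace-free Ricci tensor, Laplacian and area element of $h_+$, and $\mathring B$ is the trace-free second fundamental form of $Y$.
\end{theorem}

We also recover the second result of \cite{Tyrrell}.

\begin{theorem}[\textbf{Square Integrability of $\mathring B$}]\label{second}
If $\partial Y$ is umbilic in $\partial X$, then $|\mathring B|\in L^2(Y)$ and $\int_Y\Delta|\mathring B|^2dA=0$. Otherwise $|\mathring B|\notin L^2(Y)$ and $\int_Y\Delta|\mathring B|^2dA=-\infty$.
\end{theorem}

Several routes to \cref{main} are known. Tyrrell applies Chern's theorem to a compactification, transforms the $\sigma_2$-curvature conformally, and expands the resulting boundary terms in coordinates. A second computation then evaluates the finite part of $\int|\mathring B|^2$. P\'ampano \cite{Pampano} extends the formula to asymptotically minimal submanifolds. He shows that the Chern boundary integral has no finite part, and adapts Tyrrell's second computation. Case, Graham, Kuo, Tyrrell and Waldron \cite{CGKTW} treat any codimension by means of an extrinsic $Q$-curvature and a scattering compactification. Case, Khaitan, Lin, Tyrrell and Yuan \cite{CKLTY} treat all even dimensions. Their argument uses a theory of renormalized extrinsic curvature integrals, the vanishing of renormalized divergences, and Albin's renormalized Gauss-Bonnet theorem \cite{Albin}. Albin's method is a parity analysis of the components of the connection and curvature, and Feng \cite{Feng} carried it over to four-manifolds with a totally geodesic compactification.

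The proof given here needs none of these steps. Cut $Y$ off along a level set of a suitable defining function. Let $\nu$ be the outward normal of the cut, $H$ its mean curvature and $S$ Chern's boundary integrand. We show that
\begin{equation}\label{key}
S=(2H-8)+\tfrac12\,\nu\big(|\mathring B|^2\big)
\end{equation}
up to an error whose integral tends to zero. The first term is exactly the counterterm that renormalizes $6\Area$. The second becomes the Laplacian in \eqref{formula} by the divergence theorem. So \eqref{formula} is an ordinary limit of Chern's formula. The identity \eqref{key} is easy because the cut is a horosphere up to second order, while its volume grows only to third order. Everything can therefore be linearized, and only two traces survive. In particular, the proof of \cref{main} computes no Christoffel symbol and never expands $\mathring B$.

Reading Chern's boundary term as a counterterm is Anderson's idea \cite{Anderson}. For minimal submanifolds it appears in \cite{AM}, and in the physics literature in the work of Anastasiou, Araya and Olea \cite{AAO} and of Taylor and Too \cite{TT}. From \cite{Tyrrell} we borrow the choice of a boundary metric that makes $\partial Y$ minimal. The observation that $\frac12\Delta|\mathring B|^2$ cancels the growth of $|\mathring B|^2$ is also Tyrrell's. Our contribution is the derivation of the whole theorem from \eqref{key}, together with the short intrinsic proof of that identity. Besides textbook Riemannian geometry, we quote only the facts that define $A(Y)$.

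\cref{Prelim} lists the quoted facts. \cref{MainProof} states two lemmas and deduces both theorems from them. The lemmas are proved in \cref{ProofA,ProofB}, and \cref{Remarks} contains two closing comments.

\section{Preliminaries}\label{Prelim}

Let $X^5$ be a compact manifold with boundary $M$. A conformally compact metric $g_+$ on its interior is Poincar\'e-Einstein if $\Ric(g_+)=-4g_+$. Each metric $g_0$ in the conformal infinity determines a special defining function $r$ and a collar $M\times[0,r_0)$ on which
\[
\overline g:=r^2g_+=dr^2+g_r .
\]
A Graham-Witten minimal hypersurface is a complete minimal hypersurface $Y$ that divides $X$ in two and meets $M$ transversally in a closed hypersurface $\Sigma=\partial Y$. Take Fermi coordinates $(x^a,x^4)$, $1\le a\le3$, for $g_0$ about $\Sigma$, so that $x^4$ is the signed distance to $\Sigma$ and $(g_0)_{a4}=0$. Near $\Sigma$, the hypersurface is a graph $x^4=z(x^a,r)$, and we use $(x^a,r)$ as coordinates on it. As in \cite{GW,Tyrrell}, $g_r$ and $z$ are understood to be smooth or polyhomogeneous up to $r=0$, so that their expansions can be differentiated. We put
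\[
Y_\epsilon=Y\cap\{r\ge\epsilon\},\qquad \Sigma_\epsilon=\partial Y_\epsilon .
\]

Call a function on either collar \emph{negligible} if it is $O(r^{7/2})$, together with all its iterated derivatives along the vector fields $r\partial_r$ and $r\partial_{x^i}$. For example, $r^4$ and $r^4\log r$ are negligible, and any exponent strictly between $3$ and $4$ would serve in place of $7/2$. We write $f\approx f'$ if $f-f'$ is negligible. For tensors this refers to coordinate components.

The expansions of Fefferman-Graham \cite{FG} and Graham-Witten \cite{GW} begin
\begin{equation}\label{expansions}
g_r\approx g_0+r^2g_2,\qquad z\approx\frac{\eta}{6}\,r^2 ,
\end{equation}
where $g_2$ is a smooth tensor on $M$, and $\eta$ is the $\partial_4$-component of the mean curvature vector of $\Sigma$ in $(M,g_0)$. The renormalized area is defined by
\begin{equation}\label{defA}
\Area(Y_\epsilon)=c_0\epsilon^{-3}+c_1\epsilon^{-1}+A(Y)+o(1),
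\end{equation}
and it does not depend on $g_0$ \cite{GW}; see also \cite{Graham}.

Next we recall three standard facts about a Riemannian four-manifold with scalar curvature $R$. For a hypersurface in it with unit normal $\nu$, let $\gamma$ be the induced metric, $L=\nabla\nu$ the shape operator and $H=\tr L$. We regard $\Ric_\gamma$ as an endomorphism, with trace $R_\gamma$.

First, if $N^4$ is compact and $\nu$ is the outward normal of $\partial N$, then Chern's theorem \cite{Chern} reads
\begin{equation}\label{CGB}
8\pi^2\chi(N)=\int_N\Big(\frac{|W|^2}{4}-\frac{|E|^2}{2}+\frac{R^2}{24}\Big)dA+\oint_{\partial N}S\,ds,
\end{equation}
where
\begin{equation}\label{S}
S=R_\gamma H-2\tr(\Ric_\gamma L)-2\det L .
\end{equation}
(The more familiar form is $S=4\kappa_1\kappa_2\kappa_3+2(\kappa_1K_{23}+\kappa_2K_{13}+\kappa_3K_{12})$, with $\kappa_i$ the principal curvatures and $K_{ij}$ the sectional curvatures of $N$ in a principal frame. It becomes \eqref{S} by the Gauss equation $K_{23}=\frac12R_\gamma-(\Ric_\gamma)_{11}-\kappa_2\kappa_3$ and its permutations.)

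Second, for a metric $dt^2+\gamma_t$ and $\nu=\partial_t$,
\begin{equation}\label{slices}
L=\tfrac12\gamma^{-1}\partial_t\gamma,\qquad
R=R_\gamma-2\nu H-H^2-|L|^2,\qquad
\Delta=\nu^2+H\nu+\Delta_\gamma .
\end{equation}
The middle formula combines the traced Gauss and Riccati equations.

Third, if $h=r^{-2}\overline h$, then
\begin{equation}\label{conformal}
|W_h|_h=r^2|W_{\overline h}|_{\overline h},\qquad
|E_h|_h=r^2\big|E_{\overline h}+2r^{-1}(\overline\nabla{}^2r)^\circ\big|_{\overline h},
\end{equation}
where $\circ$ denotes the trace-free part.

\section{Proof of Main Results}\label{MainProof}

Replacing $g_0$ by $e^{2\omega}g_0$ turns $\eta$ into $e^{-\omega}(\eta-3\partial_4\omega)$. Taking $\omega=\eta x^4/3$ near $\Sigma$, we may assume from now on that $\eta=0$. Let $k_0$ and $k_2$ be the restrictions of $g_0$ and $g_2$ to $T\Sigma$, and put $p=\tr_{k_0}k_2$.

\begin{lemma}\label{A}
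The metric $h=h_+$ satisfies
\begin{equation}\label{model}
r^2h\approx dr^2+k_0+r^2k_2 .
\end{equation}
\end{lemma}

In the next lemma $\nu$, $H$ and $S$ refer to the level sets of $r$, with $\nu$ pointing towards $\Sigma$.

\begin{lemma}\label{B}
Let $h$ be any metric satisfying \eqref{model}, and put $u=-12-R$. Then
\begin{enumerate}
\item[(a)] $|W|$ and $|E|$ are $O(r^2)$;
\item[(b)] $u\approx br^2$ for a smooth function $b$ on $\Sigma$, and $\nu u\approx\Delta u\approx-2u$;
\item[(c)] $H\approx3-pr^2$ and $S\approx 2H-8+\frac12\nu u$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of \cref{main}]
Since $Y$ is minimal and $\Ric(g_+)=-4g_+$, the traced Gauss equation is $R=-20+8-|\mathring B|^2$. Hence
\[
u=|\mathring B|^2,\qquad \frac{R^2}{24}=6+u+\frac{u^2}{24}.
\]
By \eqref{model}, the area elements of $Y$ and of the level sets of $r$ are
\begin{equation}\label{measures}
dA=r^{-4}v\,dr\,ds_{k_0},\qquad ds=r^{-3}v'\,ds_{k_0},\qquad v\approx v'\approx1+\tfrac12pr^2 .
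\end{equation}
So a function that is $O(r^{7/2})$ is integrable on $Y$, and its integral over $\Sigma_\epsilon$ tends to zero. By (a) and (b), this applies to $|W|^2$, $|E|^2$, $u^2$ and $\frac12\Delta u+u$. The four integrals in \eqref{formula} therefore converge absolutely.

For small $\epsilon$ we have $\chi(Y_\epsilon)=\chi(Y)$. Apply \eqref{CGB} to $Y_\epsilon$, insert (c), and use $\oint_{\Sigma_\epsilon}\nu u\,ds=\int_{Y_\epsilon}\Delta u\,dA$. This gives
\begin{align}\label{limit}
8\pi^2\chi(Y)={}&6\Area(Y_\epsilon)+\oint_{\Sigma_\epsilon}(2H-8)\,ds\\\nonumber
&+\int_{Y_\epsilon}\Big(\frac{|W|^2}{4}-\frac{|E|^2}{2}+\frac{u^2}{24}+\frac{\Delta u}{2}+u\Big)dA+o(1).
\end{align}
By \eqref{defA}, \eqref{measures} and $2H-8\approx-2-2pr^2$,
\begin{align*}
6\Area(Y_\epsilon)&=\oint_\Sigma\big(2\epsilon^{-3}+3p\,\epsilon^{-1}\big)ds_{k_0}+6A(Y)+o(1),\\
\oint_{\Sigma_\epsilon}(2H-8)\,ds&=-\oint_\Sigma\big(2\epsilon^{-3}+3p\,\epsilon^{-1}\big)ds_{k_0}+o(1).
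\end{align*}
Letting $\epsilon\to0$ in \eqref{limit} gives \eqref{formula}.
\end{proof}

\begin{proof}[Proof of \cref{second}]
By (b), \eqref{measures} and the divergence theorem,
\[
\int_{Y_\epsilon}u\,dA=\frac1\epsilon\oint_\Sigma b\,ds_{k_0}+O(1),\qquad
\int_{Y_\epsilon}\Delta u\,dA=-\frac2\epsilon\oint_\Sigma b\,ds_{k_0}+o(1).
\]
So it suffices to show that $b=|\mathring{II}|^2$, where $II$ is the second fundamental form of $\Sigma$ in $(M,g_0)$. By conformal covariance, $r^{-2}u$ is the squared norm of the trace-free second fundamental form of $Y$ with respect to $\overline g$. By \eqref{expansions}, $z$ vanishes to second order at $r=0$, and $\overline g$ agrees with $dr^2+g_0$ to first order there. Along $\Sigma$, the second fundamental form of $Y$ for $\overline g$ is therefore that of the cylinder $\Sigma\times[0,r_0)$ for $dr^2+g_0$, namely $II\oplus0$. This is trace-free because $\eta=0$. Hence $b=|II|^2=|\mathring{II}|^2$.
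\end{proof}

\section{Proof of Lemma 3.1}\label{ProofA}

\subsection{Outline of Approach}
When $\eta=0$, the function $z$ is negligible, so $Y$ can be replaced by the cylinder over $\Sigma$.

\subsection{Proof}
Pulling $\overline g$ back to the graph gives
\[
r^2h_+=dr^2+\overline g_{ab}\,dx^adx^b+2\,\overline g_{a4}\,dx^adz+\overline g_{44}\,dz^2,
\]
with coefficients evaluated at $(x^a,z,r)$. By \eqref{expansions}, the components of $dz$ are $O(r^{5/2})$, and $\overline g_{a4}=O(r^2)$ since $(g_0)_{a4}=0$. The last two terms are thus $O(r^{9/2})$. Also, $\overline g_{ab}$ differs from $(k_0+r^2k_2)_{ab}$ by a negligible term and a smooth multiple of $z$. These bounds persist under differentiation along $r\partial_r$ and $r\partial_a$, which proves \eqref{model}.\qed

\section{Proof of Lemma 3.2}\label{ProofB}

\subsection{Outline of Approach}
We discard the error in \eqref{model}, expand the shape operator of the level sets to first order in $r^2$, and substitute the result into \eqref{S} and \eqref{slices}.

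\subsection{Proof}
The frame $r\partial_r$, $r\partial_a$ has constant structure functions, and the components of $h$ in it are the coordinate components of $r^2h$. By Koszul's formula, the frame components of the curvature, of $\nu$ and of $L$, and the coefficients of $\Delta$, are fixed smooth functions of these components and their derivatives along the frame. A negligible change in $r^2h$ therefore changes them negligibly, and we may assume that equality holds in \eqref{model}.

Now $\overline h=r^2h$ is smooth up to $r=0$ and $\overline\nabla{}^2r=rk_2$, so \eqref{conformal} gives (a).

With $t=-\log r$ we have
\[
h=dt^2+\gamma,\qquad \gamma=r^{-2}(k_0+r^2k_2),\qquad \nu=\partial_t=-r\partial_r .
\]
By \eqref{slices} and the scaling of the Ricci endomorphism,
\[
L=(k_0+r^2k_2)^{-1}k_0\approx I-r^2k_0^{-1}k_2,\qquad \Ric_\gamma\approx r^2\Ric_{k_0}.
\]
Let $\rho$ be the scalar curvature of $k_0$. Since multiples of $r^4$ are negligible,
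\begin{gather*}
H\approx3-pr^2,\qquad |L|^2\approx3-2pr^2,\qquad \det L\approx1-pr^2,\\
R_\gamma\approx\tr(\Ric_\gamma L)\approx\rho r^2 .
\end{gather*}
Substituting into \eqref{slices} and \eqref{S}, we find
\begin{alignat*}{2}
R&\approx\rho r^2-4pr^2-(9-6pr^2)-(3-2pr^2)&&=-12+(\rho+4p)r^2,\\
S&\approx3\rho r^2-2\rho r^2-2(1-pr^2)&&=-2+(\rho+2p)r^2 .
\end{alignat*}
The first line says that $u\approx br^2$ with $b=-(\rho+4p)$. Hence $\nu u\approx-2u$. As $\Delta_\gamma u\approx0$, \eqref{slices} gives $\Delta u\approx4u-6u=-2u$, which proves (b). Finally,
\[
S-\tfrac12\nu u\approx S+u\approx-2-2pr^2\approx2H-8,
\]
which proves (c).\qed

\section{Final Remarks}\label{Remarks}

The Einstein condition and minimality entered the proof of \cref{main} only through the facts defining $A(Y)$ and the equation $u=|\mathring B|^2$. So \eqref{formula} holds for every metric on the interior of a compact four-manifold that satisfies \eqref{model}. One replaces $|\mathring B|^2$ by $-12-R$, and $A(Y)$ by the constant term of the volume of $\{r\ge\epsilon\}$.

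There is also a simple reason why $2H-8$ is the right counterterm. Suppose that equality holds in \eqref{model}, and let $a(t)=\Area(Y_\epsilon)$ with $\epsilon=e^{-t}$. Then $a'=\oint_{\Sigma_\epsilon}ds$ and $a''=\oint_{\Sigma_\epsilon}H\,ds$, so
\[
6\Area(Y_\epsilon)+\oint_{\Sigma_\epsilon}(2H-8)\,ds=2\Big(\frac{d}{dt}-1\Big)\Big(\frac{d}{dt}-3\Big)a .
\]
This operator annihilates the two divergent terms $e^{3t}$ and $e^{t}$ in \eqref{defA}, and multiplies the constant term by $6$.

\end{document}
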